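# Optimal self-consistency of the z-expansion for B meson decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simons, Gustafson and Meurice proposed to optimize the z-expansion by comparing form factors fitted separately at low and high recoil. We solve this optimization problem over all fitting procedures, assuming Gaussian errors and the unitarity bound. We first turn each of their four metrics into a test that needs no truncation and has a guaranteed significance level at finite statistics. We then obtain the small-error limit of the continuation error in closed form, including its constant and a log-periodic modulation, for binned and correlated data. This gives a floor for the metrics. A fit to all orders attains it, no linear procedure goes below it, and nonlinear procedures gain at most 20%. Every plain truncated BGL or BCL fit misses the floor by a power of the experimental error, even when its order is selected from the data.

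## I. INTRODUCTION

Exclusive determinations of $|V_{cb}|$ and $|V_{ub}|$ combine measured spectra with lattice form factors, which are most accurate in different kinematic regions. The regions are usually connected by the z-expansion of Boyd, Grinstein and Lebed (BGL) [1] or of Bourrely, Caprini and Lellouch (BCL) [2]. Both require a choice of truncation order, prefactor and origin.

Simons, Gustafson and Meurice (SGM) [3] proposed to make these choices by self-consistency. They fit each half of the Belle $B\to D\ell\nu_\ell$ spectrum [4] and measure the difference between the two fits with four metrics, $C_0$, $C_1$, $D_1$ and $D_2$. Among twelve parameterizations, two-parameter BCL gives the smallest values. Their comparison does not say how large a metric should be for consistent data, or how small any method could make it. They also leave open the extension to high orders regulated by unitarity.

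Other approaches select the order with nested hypothesis tests [5] or information criteria, whose coverage has been studied in simulations [6]. The dispersive matrix method [7] and Bayesian inference [8,9] use unitarity to remove the dependence on the order; Ref. [10] is a recent review. These methods give error bands for a given data set, but do not determine the best accuracy that any method can reach.

In approximation theory, the error of analytic continuation is known to scale as a fractional power of the data error [11–13]. Grabovsky and Hovsepyan obtained bounds that are sharp up to constants in several solvable geometries [13]. These include an ellipse conformally equivalent to our domain, so our exponent is not new. They conjectured a power law for general curves, and their test functions contain series of the type used below [14]. Our proof also borrows Szegő functions from Widom [15], and is related to Parfenov's asymptotics for singular values [16]. To our knowledge, the asymptotic equality for a general error profile, the optimum of the metrics and the lower bound for data-selected orders are new.

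In Sec. II we describe the parameterizations and the data. In Sec. III we calibrate the metrics, find their optimum and show that truncated fits do not reach it. Section IV discusses the consequences for $B\to D\ell\nu_\ell$, and Sec. V concludes. The longer proofs are in the appendices.

## II. PARAMETERIZATIONS AND DATA

The variable $z$ maps the cut $q^2$ plane onto the unit disk. We write

$$f_+(z)=\frac{g(z)}{\phi(z)},\qquad g(z)=\sum_{n\ge0}a_nz^n,\qquad \|g\|^2\equiv\sum_{n\ge0}a_n^2\le1, \tag{1}$$

where the $a_n$ are real and $\phi$ contains the outer function and the Blaschke factors. The allowed functions form the unit ball $\mathbb B$ of the real Hardy space $H^2$. A bound of this form is also available when there are subthreshold cuts [10].

A *truncated fit* is an unconstrained least-squares fit of $g$ by $\kappa p$, with $p\in\mathcal P_n$. Here $\mathcal P_n$ is an $n$-dimensional space of polynomials of degree at most $n$, containing $(1+z)^2$ times every polynomial of degree at most $n-3$. The fixed function $\kappa$ is bounded and analytic in the disk, real on the real axis, and nonzero in the kinematic range. This covers every choice in Ref. [3], with or without the threshold condition $p'(-1)=0$. For example, $\kappa=1$ gives BGL and $\kappa=\phi/(1-q^2/m_{B_c^*}^2)$ gives BCL.

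The kinematic range is a closed interval in $(-1,1)$, split into adjacent intervals $\mathcal L$ and $\mathcal H$. We write $X$ for either one, $X'$ for the other, and $c_X$ for the end of the range farthest from $X$.

As in Ref. [3], rates are first converted to form-factor values. We assume that the result is

$$y_i=\ell_i(g)+\text{Gaussian noise},$$

where $\ell_i$ is a point value or a bin average and the covariance is known and positive definite. With $\mathcal C_X$ the covariance of the data in $X$, define

$$\chi_X(g)^2=\sum_{i,j\in X}\ell_i(g)(\mathcal C_X^{-1})_{ij}\ell_j(g)\equiv\langle g,T_Xg\rangle,\qquad \|g\|_X^2=\|g\|^2+\chi_X(g)^2 .$$

A *procedure* is a pair of estimates $\hat g_{\mathcal L},\hat g_{\mathcal H}$, each using only the data of its own region. Each SGM metric is a nonnegative quadratic form in $\Delta g=\hat g_{\mathcal H}-\hat g_{\mathcal L}$. We write it as $\|\Delta g\|_Q^2=\langle\Delta g,Q\Delta g\rangle$, where $Q$ is a trace-class operator.

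## III. NEW METRICS AND RESULTS

### A. A calibrated metric

The *all-order fit* in $X$ minimizes the usual $\chi^2$ plus $\|g\|^2$ over all of $H^2$. This is standard Gaussian process regression [17], and it needs only a finite matrix inversion. Let $k_i(x)$ be $\ell_i$ applied to $z\mapsto1/(1-xz)$, and let $G_{ij}=\ell_i(k_j)$. Then

$$\hat g_X(x)=k(x)^T(G+\mathcal C_X)^{-1}y,\qquad \Sigma_X(x,x')=\frac1{1-xx'}-k(x)^T(G+\mathcal C_X)^{-1}k(x'), \tag{2}$$

where $\Sigma_X(x,x')$ is the kernel of $\Sigma_X=(1+T_X)^{-1}$. The fit has no order, prefactor or threshold condition to choose. The resulting $f_+$ is also independent of the origin of $z$, because $\|g\|^2$ is a fixed integral of $|f_+|^2$ along the cut.

Define

$$V_X(x)=\Sigma_X(x,x)=\max_{g\ne0}\frac{g(x)^2}{\|g\|_X^2},\qquad M_X=\operatorname{tr}Q\Sigma_X,\qquad Z=\frac{\|\Delta g\|_Q^2}{(\sqrt{M_{\mathcal L}}+\sqrt{M_{\mathcal H}})^2}, \tag{3}$$

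with $\Delta g$ taken from the all-order fits. Let $\alpha(\lambda)$ be the probability that a standard normal variable exceeds $\lambda$ in absolute value.

**Theorem 1.** *Let the data in the two regions come from $g_{\mathcal L},g_{\mathcal H}\in\mathbb B$, with arbitrary correlations, and let $\lambda\ge1.24$.*

*(a) If $g_{\mathcal L}=g_{\mathcal H}$, then $\mathbb EZ\le1$ and $\Pr(Z>1+\lambda^2)\le\alpha(\lambda)$.*

*(b) If $\|g_{\mathcal H}-g_{\mathcal L}\|_Q>2\sqrt{1+\lambda^2}\,(\sqrt{M_{\mathcal L}}+\sqrt{M_{\mathcal H}})$, then $\Pr(Z>1+\lambda^2)\ge1-\alpha(\lambda)$.*

*Proof.* The error is $\hat g_X-g_X=-\Sigma_Xg_X+\xi_X$, where $\xi_X$ is a centered Gaussian with covariance $\Sigma_XT_X\Sigma_X=\Sigma_X-\Sigma_X^2$. Set $b_X^2=\operatorname{tr}Q\Sigma_X^2$ and $s_X^2=\mathbb E\|\xi_X\|_Q^2$. Then $\|\Sigma_Xg_X\|_Q\le b_X$ and $b_X^2+s_X^2=M_X$, so

$$\mathbb E\|\hat g_X-g_X\|_Q^2\le M_X. \tag{4}$$

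Minkowski's inequality gives $\mathbb EZ\le1$ in case (a). It also gives $\mathbb E\|\xi_{\mathcal H}-\xi_{\mathcal L}\|_Q^2\le(s_{\mathcal L}+s_{\mathcal H})^2$.

Székely and Bakirov [18] proved that a nonnegative quadratic form in centered Gaussian variables exceeds $\lambda^2$ times its mean with probability at most $\alpha(\lambda)$, provided $\lambda^2\ge1.537$. With probability at least $1-\alpha(\lambda)$, therefore,

$$\|\Delta g-(g_{\mathcal H}-g_{\mathcal L})\|_Q\le\sum_X(b_X+\lambda s_X)\le\sqrt{1+\lambda^2}\sum_X\sqrt{M_X}.$$

Both probability statements follow. ∎

An observed $Z\ge2.54$ thus signals an inconsistency of at least $\sqrt{Z-1}$ standard deviations, whatever the unknown coefficients are. Taking $Q$ to be evaluation at a point in Eq. (4) shows that $V_X(x)$ bounds the mean squared error at $x$.

### B. The error of the continuation

We now consider a sequence of experiments whose errors scale as $\epsilon\to0$. Let $\mu(z)>0$ be a continuous error profile. Let $P$ be the orthogonal projection in $L^2(\mu\,dz)$ onto functions that are constant in each bin. We assume

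$$y=Pg+\text{noise},\qquad \operatorname{Cov}y=\epsilon^2P\Gamma P,\qquad h\ln^2\epsilon\to0, \tag{5}$$

where $h$ is the largest bin width and no bin straddles the split. The fixed operator $\Gamma$ is positive and invertible, and $\Gamma-1$ is compact. For $\Gamma=1$ the bins are independent, with $\sigma_i^2=\epsilon^2/\int_{\text{bin }i}\mu$. Each fully correlated systematic error adds a rank-one term to $\Gamma$.

From now on, $\|F\|_Q^2$ is either $\int F^2\nu\,dz$ or its midpoint version $\sum_iF(z_i)^2\int_{\text{bin }i}\nu$, with $\nu>0$ continuous. Up to normalization, $C_0$ and $C_1$ are of the first kind. Up to a further factor $1+o(1)$, $D_1$ is of the second kind with $\nu=\mu$. The metric $D_2$ lies between constant multiples of $D_1$, so the exponents below apply to it as well.

Take $X=[x_1,x_2]$ with $c_X>x_2$; the other case follows by reflection. The disk slit along $X$ maps conformally onto an annulus $1<|u|<R$, with $X$ going to $|u|=1$. Elliptic maps of this kind were considered for form factors in Ref. [19]. Explicitly, let

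$$\hat z=\tanh\!\big[\operatorname{artanh}z-\tfrac12(\operatorname{artanh}x_1+\operatorname{artanh}x_2)\big],\qquad \rho=\hat z(x_2).$$

With $K$ and $K'$ the complete elliptic integrals of modulus $\rho^2$,

$$\hat z=\rho\,\operatorname{sn}\!\Big(K+\frac{2iK}{\pi}\ln u\Big),\qquad \ln R=\frac{\pi K'}{4K},\qquad \theta(z)\equiv1-\frac{\ln|u|}{\ln R}. \tag{6}$$

The function $\theta$ is the harmonic measure of $X$ in the disk. On the two boundary circles we define the weights

$$W_1(t)=\pi\mu(z(e^{it}))\,|z'(e^{it})|,\qquad W_R(t)=R\,|z'(Re^{it})|,$$

and the constant

$$\ln\gamma=\int_0^{2\pi}\frac{dt}{2\pi}\,\ln\frac{2W_1(t)}{W_R(t)}. \tag{7}$$

Let $S(u)$ be the Szegő function of the annulus, constructed in Appendix B. It has no zeros in the annulus, is positive on $(1,R)$, and satisfies

$$|S(Re^{it})|^2=W_R(t),\qquad |S(e^{it})|^2=2W_1(t)/\gamma. \tag{8}$$

For a short interval centered on $z=0$ and constant $\mu$, one has $R\simeq2/\rho$, $\gamma\simeq\pi\mu\rho$ and $S^2\simeq1-u^{-2}$.

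**Theorem 2.** *Under Eq. (5), the following hold as $\epsilon\to0$.*

*(a) Uniformly for $x$ in compact subsets of $(x_2,1)$, with $u=u(x)$,*

$$\boxed{\,V_X(x)=\frac{1+o(1)}{S(u)^2}\sum_{n=-\infty}^{\infty}\frac{u^{2n}}{R^{2n}+\gamma/\epsilon^2}\,} \tag{9}$$

*(b) The quantity $M_X$ is determined by the far endpoint:*

$$M_X=(1+o(1))\,\frac{\nu(c_X)\,V_X(c_X)}{|\theta'(c_X)|\,\ln(\gamma/\epsilon^2)}. \tag{10}$$

*(c) For every $\eta>0$, $V_X=O(\epsilon^{2-\eta})$ uniformly on $X$.*

*(d) There is a function $g_*\in H^2$, depending on $\epsilon$, such that*

$$\|g_*\|^2+\epsilon^{-2}\langle g_*1_X,\Gamma^{-1}g_*1_X\rangle_\mu\le1,\qquad \|g_*1_{X'}\|_Q^2\ge(1-o(1))M_X .$$

The proof is in Appendix B. To interpret Eq. (9), define $N$ by $R^{2N}=\gamma/\epsilon^2$. Terms with $n<N$ are limited by the data and terms with $n>N$ by unitarity, so $N$ is the effective number of parameters. The sum equals

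$$\Big(\frac{\epsilon^2}{\gamma}\Big)^{\theta(x)}\ \sum_{n=-\infty}^\infty\frac{R^{2(1-\theta(x))(n-N)}}{1+R^{2(n-N)}} .$$

The second factor has period one in $N$ and mean $\pi/(2\ln R\,\sin\pi\theta)$. The correlations $\Gamma$ do not appear at leading order.

### C. The optimum of the metrics

A procedure that ignores the data can have $\Delta g=0$, so each fit must be required to describe its own region. We call a procedure *faithful* if, for both regions and every $\eta>0$,

$$\sup_{g\in\mathbb B}\ \sup_{x\in X}\ \mathbb E\,[\hat g_X(x)-g(x)]^2=O(\epsilon^{2-\eta}).$$

Its worst-case expected metric is $\mathcal W=\sup_{g\in\mathbb B}\mathbb E\|\Delta g\|_Q^2$. Write $\theta_X$ for the harmonic measure of $X$ at $c_X$, and $M=\max(M_{\mathcal L},M_{\mathcal H})$.

**Theorem 3.** *Assume Eq. (5).*

*(a) Every faithful procedure has $\mathcal W\ge(0.8-o(1))M$. If it is linear in the data, $\mathcal W\ge(1-o(1))M$.*

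*(b) The all-order fits are faithful and have $\mathcal W\le(1+o(1))(M_{\mathcal L}+M_{\mathcal H})$. If $\theta_{\mathcal L}\ne\theta_{\mathcal H}$, they have $\mathcal W=(1+o(1))M$.*

*(c) There are $g_{\mathcal L},g_{\mathcal H}\in\mathbb B$ with $\|g_{\mathcal H}-g_{\mathcal L}\|_Q^2\ge(1-o(1))M$ for which every test against a certain consistent pair has false-alarm and miss probabilities adding up to more than $0.61$.*

*Proof.* On $X'$, the discrepancy $\Delta g$ differs from $\pm(\hat g_X-g)$ by the error of $\hat g_{X'}$ in its own region. For a faithful procedure, the mean square of that error is $O(\epsilon^{2-\eta})$. This is $o(M_X)$ because $\theta_X<1$.

(a) We use a one-dimensional subfamily, following Donoho [20]. Let $g=tg_*$ with $|t|\le1/a$, where $a=\|g_*\|$, and let $b=\chi_X(g_*)$. Theorem 2(d) and Eq. (A2) give $a^2+b^2\le1$.

The data in $X$ have a sufficient statistic that is normal with mean $t$ and variance $1/b^2$. Projecting $\hat g_X$ on $g_*$ in the $Q$-norm on $X'$ gives an estimate $\hat t$ with

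$$\|(\hat g_X-g)1_{X'}\|_Q^2\ge(\hat t-t)^2\,\|g_*1_{X'}\|_Q^2 .$$

For a bounded normal mean, the minimax squared error among linear estimates is $1/(a^2+b^2)\ge1$. Among all estimates it is at least $0.8$ times this value [21]. Theorem 2(d) gives the claim for each $X$.

(b) Faithfulness follows from Theorem 2(c). Apply Eq. (4) on each $X'$ and add the results. If the exponents differ, Eqs. (9) and (10) show that one $M_X$ is negligible, and (a) supplies the matching lower bound.

(c) Choose $X$ with $M_X=M$. Compare the pair $g_X=g_*$, $g_{X'}=0$ with the pair $g_{\mathcal L}=g_{\mathcal H}=0$. The two Gaussian distributions have the same covariance. By Eq. (A2), their means are at most one standard deviation apart in the $\chi^2$ distance. The Neyman–Pearson lemma then bounds the sum of the error probabilities below by $\alpha(1/2)>0.61$. ∎

Theorem 1(b) detects every discrepancy larger than $4\sqrt{(1+\lambda^2)M}$. By Theorem 3(c), this sensitivity is optimal up to a constant factor.

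### D. Truncated fits

Let $\zeta=(2z-x_1-x_2)/(x_2-x_1)$ and $U=\zeta+\sqrt{\zeta^2-1}$, on the branch with $|U|>1$ off $X$. Define

$$U_1=\min\{|U(1)|,|U(-1)|\},\qquad \vartheta_X=\max\Big\{0,\ 1-\frac{\ln|U(c_X)|}{\ln U_1}\Big\}. \tag{11}$$

The second entry is the polynomial extrapolation exponent of Ref. [11] for the largest ellipse with foci $x_1,x_2$ inside the disk.

**Theorem 4.** *One has $\vartheta_X<\theta_X$. Assume Eq. (5), fix the origin of $z$ and the family $\kappa\mathcal P_n$, and let $\hat g_X$ be the truncated fit of order $\hat n$. The order may be chosen by any rule among those for which the fit is unique. For every $\eta>0$ and all sufficiently small $\epsilon$,*

$$\sup_{g\in\mathbb B}\mathbb E\,\|(\hat g_X-g)1_{X'}\|_Q^2\ \ge\ \epsilon^{2\vartheta_X+\eta}. \tag{12}$$

The proof is in Appendix C. It allows $\hat n$ to depend on the data in both regions, and even on the true $g$. It therefore covers nested tests, the AIC and minimization of the SGM metrics. Combined with Theorem 3, it shows that $\mathcal W/M$ diverges as a power of $1/\epsilon$ for every faithful pair of truncated fits.

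## IV. ANALYSIS OF THE METRICS

### A. Size of the exponents

Table I evaluates Eqs. (6) and (11). The first two rows split the $B\to D\ell\nu_\ell$ range at $w=1.3$, with $z=0$ at zero recoil. The third is an illustrative long extrapolation, of the size met in $B\to\pi\ell\nu_\ell$. At this accuracy, $R=2/\rho$ and $\ln u=\operatorname{arcosh}|\hat z/\rho|$ suffice.

**TABLE I.** Optimal exponent $\theta_X$ and upper limit $\vartheta_X$ for truncated fits.

| $X$ | $c_X$ | $R$ | $\theta_X$ | $\vartheta_X$ |
|---|---|---|---|---|
| $[0,\ 0.0349]$ | $0.0646$ | 115 | 0.65 | 0.65 |
| $[0.0349,\ 0.0646]$ | $0$ | 134 | 0.62 | 0.61 |
| $[-0.28,\ -0.10]$ | $0.28$ | 21 | 0.27 | 0.19 |

The loss from truncation is very small for $B\to D$ and substantial for the long extrapolation.

The floor itself matters for $B\to D$. The two exponents differ, so the sharp case of Theorem 3(b) applies. Up to a logarithm, $M/\epsilon^2$ grows as $\epsilon^{-0.77}$. A metric measured in units of the experimental variance must therefore grow, in the worst case, as consistent data improve. If $\epsilon^{-2}$ is proportional to luminosity, the smallest discrepancy that can always be detected falls with power $0.31$ of the luminosity, rather than $1/2$.

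### B. Comparing truncation orders

An exact example shows why calibration is needed. Take ten equally spaced points with equal independent errors, five in each region, and a quadratic $g$. Consider BGL fits with two and three parameters.

In units of the spacing, the orthogonal polynomials of one region are $1$, $x$ and $x^2-2$, with squared norms $5$, $10$ and $14$. Their squares summed over all ten points are $10$, $145$ and $4153$. Their noise contributions to $\mathbb ED_1$, counting both regions, are thus $0.4$, $2.9$ and $59.3$.

The two linear fits to $x^2$ differ by $10x$, with $x$ now measured from the center of the full range. The quadratic orthogonal polynomial of all ten points has squared norm $528$. If $\delta$ is the quadratic coefficient divided by its error in the global fit, then

$$\mathbb ED_1^{\rm 2p}=3.3+\tfrac{25}{16}\,\delta^2,\qquad \mathbb ED_1^{\rm 3p}=62.6. \tag{13}$$

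The three-parameter model is exact here, yet it has the larger expected metric until $|\delta|>6.1$. On average, the uncalibrated metric discards a term that the global fit sees at six standard deviations.

SGM report $D_1=3$ to $10$ for two parameters and $90$ to $120$ for three. The Belle errors are neither equal nor independent, so the comparison with Eq. (13) is only indicative. It supports their suggestion that the three-parameter values reflect extrapolated noise.

## V. CONCLUSION

The metric $Z$ tests analytic self-consistency to all orders in $z$, with a guaranteed significance level. Equations (9) and (10) give the smallest worst-case value of the SGM metrics, exactly for linear procedures when the two exponents differ, and within 20% for all procedures. The all-order fit attains this value. No choice of order, prefactor, origin or threshold condition lets a plain truncated fit do so.

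All our results assume Gaussian data that are linear in the form factor. Theorem 1 holds at any precision. Theorems 2–4 are asymptotic and concern the worst case allowed by unitarity. Present data determine only two or three coefficients, and we have not bounded the $o(1)$ terms in that regime. Fits that impose the unitarity bound are subject to Theorem 3(a) but not to Theorem 4. We have not refitted the Belle data.

The arguments use only the norm bound in Eq. (1). They apply equally to nucleon form factors whenever such a bound is available.

## Appendix A: Binning and correlations

In the appendices, $C$ and $c$ denote positive constants independent of $\epsilon$ and of the order. Functions inside $\langle\cdot,\cdot\rangle_\mu$ are restricted to $X$ and extended by zero. Equation (5) gives

$$\epsilon\,\chi_X(g)=\sup_v\frac{|\langle g,v\rangle_\mu|}{\langle v,\Gamma v\rangle_\mu^{1/2}}, \tag{A1}$$

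where $v$ is constant in each bin of $X$ and zero elsewhere. It follows that

$$c\|Pg\|_\mu\le\epsilon\chi_X(g)\le C\|Pg\|_\mu,\qquad \epsilon^2\chi_X(g)^2\le\langle g,\Gamma^{-1}g\rangle_\mu. \tag{A2}$$

The last bound persists if $v$ ranges over all bins. It therefore also bounds the $\chi^2$ distance of the signal $g1_X$ computed with the full covariance.

We use two standard inequalities for a polynomial $p$ of degree $D$ on a fixed interval [22]. Markov's inequality is $\|p'\|\le CD^2\|p\|$, in either the $L^2$ or the supremum norm. Nikolskii's inequality is $\sup|p|\le CD\|p\|_{L^2}$.

Let $D=O(\ln(1/\epsilon))$, and let $g$ be such a polynomial times a fixed smooth function that does not vanish on $X$. The Poincaré inequality in each bin and Markov's inequality give

$$\|g-Pg\|_\mu\le Ch\|g'\|_\mu\le ChD^2\|g\|_\mu=o(1)\|g\|_\mu. \tag{A3}$$

Any $g\in H^2$ is a Taylor polynomial of such a degree plus a remainder bounded on $X$ by $\epsilon^2\|g\|$. Hence

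$$\|g-Pg\|_\mu\le o(1)\big(\|Pg\|_\mu+\|g-Pg\|_\mu\big)+C\epsilon^2\|g\|.$$

Using Eq. (A2), we obtain, uniformly in $g$,

$$\|g-Pg\|_\mu\le o(\epsilon)\,\|g\|_X. \tag{A4}$$

## Appendix B: Proof of Theorem 2

**1. Transfer to the annulus.** By Eq. (6), $z(u)$ is analytic on the closed annulus and satisfies $z(1/u)=z(u)$. Its derivative vanishes there only at $u=\pm1$, where the zeros are simple. The function $u+1/u$ is bounded and analytic in the whole $z$ disk. For $\tilde g(u)=g(z(u))$,

$$\|g\|^2=\int\frac{dt}{2\pi}|\tilde g(Re^{it})|^2W_R,\qquad \|g\|_\mu^2=\int\frac{dt}{2\pi}|\tilde g(e^{it})|^2W_1 .$$

Functions on $X$ correspond to even functions of $t$.

Set $S=(1-u^{-2})^{1/2}e^{\Psi}$. Equation (8) prescribes bounded, even boundary values for $\operatorname{Re}\Psi$. Their means on the two circles are equal by Eq. (7). The solution of this Dirichlet problem therefore has a single-valued harmonic conjugate, and we choose $\Psi$ real on $(1,R)$. Both $e^{\Psi}$ and $e^{-\Psi}$ are bounded.

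Write $N=m+\tau$, with $m$ an integer and $0\le\tau<1$. Let $(\cdot,\cdot)_r$ and $|\cdot|_r$ be the inner product and norm defined by the mean over $|u|=r$. On the Hardy space of the annulus, define

$$[F,F']=(F,F')_R+R^{2\tau}(F,F')_1,\qquad E(u)=\sum_{j\in\mathbb Z}\frac{(\bar vu)^j}{R^{2j}+R^{2\tau}},\quad 1<|v|<R .$$

Comparing Laurent coefficients shows that $F(v)=[F,E]$, and in particular $[E,E]=E(v)$. On the closed annulus, $E$ is analytic and depends continuously on $(v,\tau)$. Shifting the summation index gives

$$\Big(\frac{|v|}{R}\Big)^{2m}E(v)=\sum_{n\in\mathbb Z}\frac{|v|^{2n}}{R^{2n}+\gamma/\epsilon^2}. \tag{B1}$$

We also need a fact about oscillating functions. For $\beta\in L^2(W_1dt/2\pi)$, let $\omega_m$ be the even part of $e^{\pm imt}\beta(t)$. By the Riemann–Lebesgue lemma,

$$\omega_m\to0\ \text{weakly},\qquad \|\omega_m\|_\mu^2\to\frac12\int\frac{dt}{2\pi}|\beta|^2W_1, \tag{B2}$$

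uniformly for $\beta$ in compact sets. Since $P\to1$ strongly, $P\omega_m$ also tends weakly to zero. The compact operators $\Gamma-1$ and $\Gamma^{-1}-1$ therefore contribute $o(1)$ to the quadratic forms of $\omega_m$ and $P\omega_m$.

**2. Upper bound.** Apply the reproducing formula to $u^{-m}S\tilde g$:

$$v^{-m}S(v)\tilde g(v)=(u^{-m}S\tilde g,E)_R+R^{2\tau}(u^{-m}S\tilde g,E)_1 .$$

The first term is at most $R^{-m}\|g\|\,|E|_R$ in modulus.

Since $\tilde g$ is even on the unit circle, the second inner product equals $\int_Xg\,\omega_m\,\mu\,dz$. Here $\omega_m$ is the even part of $e^{-imt}S\bar E/W_1$. Equations (8) and (B2) give $\|\omega_m\|_\mu^2=|E|_1^2/\gamma+o(1)$.

Split $g=Pg+(g-Pg)$. Use Eq. (A1) with the test function $P\omega_m$ for the first part, and Eq. (A4) for the second. This gives

$$\Big|\int_Xg\,\omega_m\,\mu\,dz\Big|\le\frac{\epsilon}{\sqrt\gamma}\,|E|_1\big(\chi_X(g)+o(1)\|g\|_X\big).$$

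Now $\epsilon/\sqrt\gamma=R^{-m-\tau}$. Adding the two terms and applying the Cauchy–Schwarz inequality,

$$|\tilde g(v)|^2\le(1+o(1))\,\|g\|_X^2\,\Big(\frac{|v|}R\Big)^{2m}\frac{E(v)}{|S(v)|^2}, \tag{B3}$$

uniformly on compact subsets of the annulus. With Eqs. (3) and (B1), this is the upper bound in (a).

Apply Eq. (B3) on a circle $|v|=r$ and use the maximum principle in the $z$ disk. At every real point enclosed by the image of that circle,

$$V_X\le C_r\,(r/R)^{2m}. \tag{B4}$$

Taking $r$ close to 1 proves (c).

**3. Lower bound.** It suffices to consider sequences along which $\tau$ converges and $u(x)$ converges to some $v\in(1,R)$. We use these limits in $[\cdot,\cdot]$ and $E$.

The kernel $E$ can be approximated in the norm $[\cdot,\cdot]$ by functions $S\Lambda$, with $\Lambda$ a real Laurent polynomial. To see this, note that $Ee^{-\Psi}(1-ru^{-2})^{-1/2}$ is bounded and analytic for $r<1$. Its product with $S$ tends boundedly to $E$ almost everywhere on both circles as $r\uparrow1$. Its Laurent series can then be truncated, because $S$ is bounded.

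For fixed $\Lambda$, define

$$\tilde g_m(u)=R^{-m}\big[u^m\Lambda(u)+u^{-m}\Lambda(1/u)\big].$$

This is a real polynomial in $u+1/u$, so $g_m\in H^2$. The second term is exponentially small on $|u|=R$, and hence $\|g_m\|^2\to|S\Lambda|_R^2$.

On $|u|=1$, $R^m\tilde g_m$ is twice the even part of $e^{imt}\Lambda$. Equations (8) and (B2) give $R^{2m}\langle g_m,\Gamma^{-1}g_m\rangle_\mu\to\gamma|S\Lambda|_1^2$. Together with Eq. (A2), this yields

$$\|g_m\|_X^2\le\|g_m\|^2+\epsilon^{-2}\langle g_m,\Gamma^{-1}g_m\rangle_\mu\to[S\Lambda,S\Lambda]. \tag{B5}$$

Uniformly for $u$ near $v$,

$$\tilde g_m(u)=(u/R)^m\,[\Lambda(u)+o(1)]. \tag{B6}$$

By Eq. (3), the lower limit of $(R/u)^{2m}V_X(x)$ is at least $\Lambda(v)^2/[S\Lambda,S\Lambda]$. As $S\Lambda\to E$, this ratio tends to $E(v)/S(v)^2$. This completes (a).

**4. The integrated error.** The quantity $M_X$ is the integral, or midpoint sum, of $\nu V_X$. On a short interval $[c_X-\delta,c_X]$, part (a) expresses $V_X$ as $(1+o(1))(u/R)^{2m}$ times a positive continuous function of $(x,\tau)$. By Eq. (B4), the rest of the range contributes an exponentially smaller amount.

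Laplace's method now gives

$$M_X=(1+o(1))\,\frac{\nu V_X}{2m\,u'/u}\bigg|_{c_X}.$$

The midpoint sum has the same limit because $mh\to0$. Since $2N\,u'/u=|\theta'|\ln(\gamma/\epsilon^2)$, this is (b).

The same calculation applied to Eq. (B6), with $v=u(c_X)$, gives $\|g_m1_{X'}\|_Q^2\ge(1-o(1))\,\nu g_m^2/(2m\,u'/u)$ at $c_X$. Divide $g_m$ by the square root of the middle expression in Eq. (B5), and let $S\Lambda\to E$. This proves (d). ∎

## Appendix C: Proof of Theorem 4

**1. Comparison of the exponents.** The ellipse $|U|<U_1$ is centered on the real axis and lies inside the disk. Its boundary meets the unit circle only at $1$ or $-1$.

The function $\theta-(1-\ln|U|/\ln U_1)$ is harmonic in the ellipse slit along $X$. It vanishes on $X$ and is positive on the outer boundary except at the contact points. It is therefore positive inside, which gives $\vartheta_X<\theta_X$ when $c_X$ is inside the ellipse. Otherwise $\vartheta_X=0<\theta_X$.

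**2. A family of form factors.** Fix a real $z_p$ just outside the disk, next to a contact point, and a short interval $J\subset X'$ ending at $c_X$. Set

$$U_p=|U(z_p)|,\qquad U_J=\min_J|U|>1,\qquad D=\Big\lceil\frac{\ln(1/\epsilon)}{\ln U_p}\Big\rceil,\qquad m_\epsilon=\min(1,\epsilon U_J^D).$$

Take

$$g=tA\,\kappa(z)\,\frac{(1+z)^2}{z_p-z},$$

with $t$ uniform on $[-1,1]$ and $A>0$ fixed so that $g\in\mathbb B$. The error of the fit of order $n$ is

$$e_n=-tA\,\kappa\,\frac{q_n(z)}{z_p-z}+\xi_n .$$

Here $\xi_n$ is Gaussian and independent of $t$. The polynomial $q_n$ has degree at most $n+1$, and $q_n(z_p)=(1+z_p)^2\neq0$.

**3. Orders $n\le D$.** Let $T_j$ be the Chebyshev polynomial of degree $j=\max(n-2,0)$. The polynomial

$$\frac{(1+z)^2}{z_p-z}\Big[1-\frac{T_j(\zeta(z))}{T_j(\zeta(z_p))}\Big]$$

belongs to $\mathcal P_n$ and approximates $(1+z)^2/(z_p-z)$ on $X$ within $CU_p^{-n}$. The least-squares residual has no larger $\chi_X$ than this approximation. Equations (A2) and (A3) then give $\|q_n\|_\mu\le CU_p^{-n}$, and Nikolskii's inequality gives $\sup_X|q_n|\le CDU_p^{-n}$.

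The function $F=q_n/U^{n+1}$ is analytic outside $X$, including at infinity. It satisfies

$$|F|\le CDU_p^{-n},\qquad |F(z_p)|\ge cU_p^{-n}.$$

Let $\omega>0$ be the harmonic measure of $J$ at $z_p$ in the complement of $X\cup J$. The two-constants theorem gives

$$|F(z_p)|\le\big(\sup\nolimits_J|F|\big)^\omega\,(CDU_p^{-n})^{1-\omega}.$$

For small $\epsilon$, it follows that $\sup_J|q_n|\ge D^{-C}(U_J/U_p)^n\ge cD^{-C}m_\epsilon$.

By Markov's inequality, $|q_n|$ exceeds half of this supremum on a subinterval of length $c/D^2$. Since $hD^2\to0$, that subinterval contains whole bins of comparable total length. The coefficient of $t$ in $e_n$ thus has $Q$-norm on $J$ at least $D^{-C}m_\epsilon$, after enlarging $C$.

For a seminorm, the set of $t$ with $\|tF_1+F_2\|<\varrho$ has length at most $2\varrho/\|F_1\|$. Conditioning on $\xi_n$, we obtain

$$\Pr(\|e_n1_J\|_Q<\varrho)\le\varrho\,D^C/m_\epsilon\qquad(n\le D). \tag{C1}$$

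**4. Orders $n>D$.** The noise $\xi_n$ is a standard Gaussian vector in $\kappa\mathcal P_n$ with respect to the norm $\chi_X$. This space contains $p_n=\kappa(1+z)^2T_{n-3}(\zeta)$, which satisfies $\chi_X(p_n)\le C/\epsilon$ and $\|p_n1_J\|_Q\ge cU_J^n$.

Thus $e_n$ is a standard normal variable times $p_n/\chi_X(p_n)$, plus an independent term. The same length estimate gives

$$\Pr(\|e_n1_J\|_Q<\varrho)\le\frac{C\varrho}{\epsilon U_J^n}\le\frac{C\varrho\,U_J^{D-n}}{m_\epsilon}\qquad(n>D). \tag{C2}$$

**5. All orders together.** Sum Eqs. (C1) and (C2) over $n$, with $\varrho=m_\epsilon D^{-C-2}$. For small $\epsilon$ the total is below $1/2$. With probability at least $1/2$, every order therefore has an error of at least $\varrho$, whichever order is selected.

The mean squared error averaged over $t$ is at least $\varrho^2/2$, so the same holds for some fixed $t$. Finally, $m_\epsilon\ge c\,\epsilon^{\max(0,\,1-\ln U_J/\ln U_p)}$, while $D$ grows only logarithmically. Choosing $z_p$ close enough to the unit circle and $J$ short enough proves Eq. (12). ∎

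## References

[1] C. G. Boyd, B. Grinstein and R. F. Lebed, Phys. Rev. Lett. **74**, 4603 (1995).

[2] C. Bourrely, I. Caprini and L. Lellouch, Phys. Rev. D **79**, 013008 (2009).

[3] D. Simons, E. Gustafson and Y. Meurice, arXiv:2304.13045.

[4] R. Glattauer *et al.* (Belle), Phys. Rev. D **93**, 032006 (2016).

[5] F. U. Bernlochner, Z. Ligeti and D. J. Robinson, arXiv:1902.09553.

[6] E. Persson and F. Bernlochner, arXiv:2412.07286.

[7] M. Di Carlo *et al.*, Phys. Rev. D **104**, 054502 (2021).

[8] J. M. Flynn, A. Jüttner and J. T. Tsang, arXiv:2303.11285.

[9] M. Bordone, O. Heald and A. Jüttner, arXiv:2606.23410.

[10] N. Gubernari, arXiv:2605.26213.

[11] L. Demanet and A. Townsend, arXiv:1605.09601.

[12] L. N. Trefethen, arXiv:1908.11097.

[13] Y. Grabovsky and N. Hovsepyan, arXiv:1907.13325.

[14] Y. Grabovsky and N. Hovsepyan, arXiv:1812.05715.

[15] H. Widom, Adv. Math. **3**, 127 (1969).

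[16] O. G. Parfenov, Math. USSR-Sb. **43**, 563 (1982).

[17] M. Kanagawa, P. Hennig, D. Sejdinovic and B. K. Sriperumbudur, arXiv:1807.02582.

[18] G. J. Székely and N. K. Bakirov, Probab. Theory Relat. Fields **126**, 184 (2003).

[19] I. Caprini, L. Lellouch and M. Neubert, arXiv:hep-ph/9712417.

[20] D. L. Donoho, Ann. Statist. **22**, 238 (1994).

[21] D. L. Donoho, R. C. Liu and B. MacGibbon, Ann. Statist. **18**, 1416 (1990).

[22] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).
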